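\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{{\bf A}}
\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\II}{{\bf I}}
\newcommand{\K}{{\bf K}}
\newcommand{\W}{{\bf W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pa}[1]{\left(#1\right)}

\title[Defective Fokker-Planck Equations via Jensen's Inequality]{Decay to Equilibrium in Degenerate and Defective Fokker-Planck Equations via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arnold, Einav and W\"ohrer on the decay of the $p$-entropies in degenerate and defective Fokker-Planck equations. The solution at a fixed time is realised $N$ times over, as the conditional expectation of one random variable given each of $N$ independent Gaussian vectors. Jensen's inequality then shows that the entropy has dropped by a factor of $N$. The argument treats all admissible entropies at once. It uses no spectral theory of the generator, no hypercontractivity, no Sobolev-type inequality and no Fisher information.
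\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
A Fokker-Planck equation with constant diffusion and linear drift describes the law of a linear ODE perturbed by noise. One therefore expects it to relax at the same speed as the ODE, even if the noise acts in only a few directions, and even if Jordan blocks slow the ODE down by a power of time. This is true, and it has been shown by several methods. The purpose of this note is to derive it from the Gaussian solution formula and convexity alone.

\subsection{The Setting and the Main Theorem}
We consider
\begin{equation}\label{eq:FP}
\partial_t f(t,x)=\operatorname{div}\pa{\D\nabla f(t,x)+\C xf(t,x)},\qquad t>0,\ x\in\R^d,
\end{equation}
where the constant real matrices $\D$ and $\C$ are subject to the following conditions:
\begin{enumerate}
\item[(A)] $\D$ is symmetric, positive semidefinite and non-zero.
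\item[(B)] $\mu:=\min\{\operatorname{Re}\lambda \mid \lambda\text{ is an eigenvalue of }\C\}$ is positive.
\item[(C)] The only $\C^T$-invariant subspace of $\operatorname{Ker}\D$ is $\{0\}$.
\end{enumerate}
The \emph{defect} of an eigenvalue is its algebraic multiplicity minus its geometric multiplicity. We write $n$ for the largest defect among the eigenvalues of $\C$ with real part $\mu$.

The initial datum $f_0$ is always a probability density, and solutions are understood as distributional solutions in $C([0,\infty),L^1(\R^d))$. The unit mass equilibrium $f_\infty$ is the centred Gaussian density with covariance
\begin{equation}\label{eq:K}
\K:=2\int_0^\infty e^{-\C s}\D e^{-\C^Ts}\,ds
\end{equation}
(see Lemma \ref{lem:solution}). The distance to it is measured by the functionals of \cite{AMTU01,BE85}.

\begin{definition}\label{def:entropy}
Call $\psi\in C([0,\infty))\cap C^4((0,\infty))$ \emph{admissible} if $\psi(1)=\psi'(1)=0$, and $1/\psi''$ is positive and concave on $(0,\infty)$. The associated \emph{relative entropy} of a probability density $f$ is
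$$e_\psi(f|f_\infty):=\int_{\R^d}\psi\pa{\frac{f}{f_\infty}}f_\infty\,dx .$$
\end{definition}

\begin{remark}
An admissible $\psi$ is convex and non-negative, and the concavity requirement is the same as $(\psi''')^2\le\frac12\psi''\psi''''$. The functions
$$\psi_p(y):=\frac{y^p-p(y-1)-1}{p(p-1)}\quad(1<p\le2),\qquad \psi_1(y):=y\log y-y+1$$
are admissible, since $1/\psi_p''(y)=y^{2-p}$. We abbreviate $e_{\psi_p}$ to $e_p$.
\end{remark}

Arnold and Erb \cite{AE} proved that $e_\psi$ decays like $e^{-2\mu t}$ when $n=0$, and with any smaller exponential rate when $n>0$. The loss in the second case was reduced to a polynomial factor in the main result of \cite{AEW18}:

\begin{theorem}[Arnold, Einav and W\"ohrer]\label{thm:AEW}
Assume (A)--(C) and $n>0$, and let $1<p\le2$. There is a constant $c_p$ such that every solution of \eqref{eq:FP} with $e_p(f_0|f_\infty)<\infty$ obeys, for all $t\ge0$,
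$$
e_p(f(t)|f_\infty)\le
\begin{cases}
c_2\,e_2(f_0|f_\infty)\pa{1+t^{2n}}e^{-2\mu t},& p=2,\\[2pt]
c_p\pa{p(p-1)e_p(f_0|f_\infty)+1}^{2/p}\pa{1+t^{2n}}e^{-2\mu t},&1<p<2.
\end{cases}
$$
\end{theorem}

We will prove it in the following stronger form, in which $\norm{\cdot}$ is the Euclidean operator norm.

\begin{theorem}\label{thm:main}
Assume (A)--(C). There is a constant $c$, depending only on $\C$ and $\D$, such that for every admissible $\psi$, every solution of \eqref{eq:FP} with $e_\psi(f_0|f_\infty)<\infty$, and every $t\ge0$,
\begin{equation}\label{eq:main}
\begin{split}
e_\psi(f(t)|f_\infty)&\le 2\,\norm{\K^{-1/2}e^{-\C t}\K^{1/2}}^2\,e_\psi(f_0|f_\infty)\\
&\le c\pa{1+t^{2n}}e^{-2\mu t}\,e_\psi(f_0|f_\infty).
\end{split}
\end{equation}
\end{theorem}

Theorem \ref{thm:AEW} follows with $c_2=c$ and $c_p=c/(p(p-1))$, because $s\le(s+1)^{2/p}$ for $s\ge0$.

The idea is best seen for $e_2$, in coordinates where $\K=\II$. The ratio $f(t)/f_\infty$ is the conditional expectation of $G=(f_0/f_\infty)(Y)$ given $X$, for any Gaussian pair $(X,Y)$ of standard vectors with cross-covariance $e^{-\C t}$. A single $Y$ can have this cross-covariance with about $\norm{e^{-\C t}}^{-2}$ \emph{independent} vectors $X_k$. The variables $\E[G|X_k]-1$ are then orthogonal and have equal norms, so Bessel's inequality gives the result. Jensen's inequality shows that every admissible entropy satisfies the same Bessel inequality.

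Let us compare this with the existing proofs. That of \cite{AEW18} combines resolvent estimates and the Gearhart-Pr\"uss theorem for $p=2$ with hypercontractivity for $p<2$. Monmarch\'e \cite{M19} had reached the sharp rate, with a bound linear in the initial entropy, through a generalised $\Gamma$ calculus with a time-dependent Fisher information. A further proof, based on a Fisher information with two arguments, is given in \cite{AEW22} for invertible $\D$; see \cite{AEW23} for degenerate $\D$. For $p=2$, Arnold, Schmeiser and Signorello \cite{ASS} found the exact propagator norm by computing the flow on each space of Hermite functions. For decay in total variation there is a recent maximum principle approach \cite{PR26}.

The shortest other route we know uses the second quantisation structure of \cite{CG96}. It factors the solution operator into a Markov operator and the symmetric Ornstein-Uhlenbeck semigroup, and then quotes the entropy decay of the latter \cite{BE85,AMTU01} (see also \cite{KO24}). This leaves the work to the convex Sobolev inequality and to the differentiation of the entropy along the flow. The proof below needs neither. It also needs no regularisation estimate and no distinction between short and long times.

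We claim novelty for the route only. The Bessel inequality, Lemma \ref{lem:bessel}, appears for finitely-valued variables in Beigi and Gohari \cite[\S3]{BG18}, with the same telescoping. The convexity behind it comes from the tensorisation theory of Lata{\l}a and Oleszkiewicz \cite{LO00} and Chafa\"i \cite{Ch04}. Bounding a correlation by means of exchangeable independent summands is an idea of Dembo, Kagan and Shepp \cite{DKS01}, which Kamath and Nair \cite{KN15} carried over to the Boltzmann entropy.

In \S\ref{sec:FP} we derive the solution formula and read it as a conditional expectation. In \S\ref{sec:bessel} we prove the Bessel inequality and Theorem \ref{thm:main}. The final \S\ref{sec:optimal}, which is not needed for that theorem, removes the factor $2$ from \eqref{eq:main}.

\section{The Fokker-Planck Equation}\label{sec:FP}

Conditions (A)--(C) are in force from here on. The first lemma is classical (see \cite{Ho67,AE}), and we include its proof for completeness.

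\begin{lemma}\label{lem:solution}
Let $t>0$ and $\W(t):=2\int_0^te^{-\C s}\D e^{-\C^Ts}\,ds$.
\begin{enumerate}[(i)]
\item $\W(t)=\K-e^{-\C t}\K e^{-\C^Tt}$, and both $\W(t)$ and $\K$ are positive definite.
\item $f(t)$ is the density of $e^{-\C t}Y_0+Z$, where $Y_0$ has density $f_0$ and $Z$ is an independent centred Gaussian vector with covariance $\W(t)$.
\item The centred Gaussian with covariance $\K$ is the only equilibrium of unit mass.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral \eqref{eq:K} converges by (B), and splitting it at $s=t$ gives the identity in (i). If $\xi^T\W(t)\xi=0$, then $\D e^{-\C^Ts}\xi=0$ on $[0,t]$. Differentiating at $s=0$ shows that the vectors $(\C^T)^j\xi$, $j\ge0$, span an invariant subspace of $\operatorname{Ker}\D$. Hence $\xi=0$ by (C), and $\K\ge\W(t)>0$.

The Fourier transform of $f$ is continuous and is a distributional solution of $\partial_t\hat f+(\C^T\xi)\cdot\nabla_\xi\hat f=-(\xi^T\D\xi)\hat f$. Integration along the characteristics yields
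$$\hat f(t,\xi)=\hat f_0\big(e^{-\C^Tt}\xi\big)\,e^{-\frac12\xi^T\W(t)\xi},$$
which is (ii). By this formula and (i), the Gaussian in (iii) is stationary. Letting $t\to\infty$ in the formula shows uniqueness.
\end{proof}

The substitution $x=\K^{1/2}\tilde x$ replaces $\C$ by $\K^{-1/2}\C\K^{1/2}$, $\D$ by $\K^{-1/2}\D\K^{-1/2}$ and $\K$ by $\II$. It preserves (A)--(C), $\mu$, $n$ and all the entropies. We therefore assume $\K=\II$, so that $f_\infty$ is the standard Gaussian. For a fixed $t>0$ we put
$$\A:=e^{-\C t},\qquad g_0:=\frac{f_0}{f_\infty},\qquad g_t:=\frac{f(t)}{f_\infty}.$$
Since $\II-\A\A^T=\W(t)>0$, we have $0<\norm{\A}<1$.

\begin{lemma}\label{lem:pair}
If $X$ and $Y$ are jointly Gaussian standard vectors in $\R^d$ with $\E[XY^T]=\A$, then $\E[g_0(Y)|X]=g_t(X)$.
\end{lemma}

\begin{proof}
The Gaussian vector $Z:=X-\A Y$ is uncorrelated with $Y$, hence independent of it, and has covariance $\II-\A\A^T=\W(t)$. For bounded measurable $\varphi$, Lemma \ref{lem:solution}(ii) gives
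\[
\E[\varphi(X)g_0(Y)]=\int_{\R^d}\E[\varphi(\A y+Z)]f_0(y)\,dy=\int_{\R^d}\varphi f(t)\,dx=\E[\varphi(X)g_t(X)].\qedhere
\]
\end{proof}

\section{A Bessel Inequality and the Rate of Convergence}\label{sec:bessel}

The next lemma is the only place where the concavity of $1/\psi''$ enters the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:bessel}
Let $\psi$ be admissible, let $X_1,\dots,X_N$ be independent random vectors, and let $G>0$ be a random variable with $\E G=1$ and $\E\psi(G)<\infty$. Then
$$\sum_{k=1}^N\E\,\psi\big(\E[G|X_k]\big)\le\E\,\psi(G).$$
\end{lemma}

\begin{proof}
The function
$$\psi''(u)v^2=\sup_{\lambda\in\R}\pa{2\lambda v-\frac{\lambda^2}{\psi''(u)}}$$
is a supremum of convex functions of $(u,v)$, so it is convex. Therefore
$$B(a,b):=\psi(a)-\psi(b)-\psi'(b)(a-b)=\int_0^1(1-s)\,\psi''\big(b+s(a-b)\big)(a-b)^2\,ds$$
is non-negative and jointly convex on $(0,\infty)^2$. Note that $B(a,1)=\psi(a)$.

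Let $M_0:=1$ and $M_k:=\E[G|X_1,\dots,X_k]$. By Jensen's inequality, $\E\psi(M_k)\le\E\psi(G)<\infty$. Since $B\ge0$, we may compute $\E B(M_k,M_{k-1})$ by conditioning on $X_1,\dots,X_{k-1}$ first. This fixes $\psi'(M_{k-1})$ and gives $M_k-M_{k-1}$ mean zero, so
\begin{equation}\label{eq:increment}
\E\,B(M_k,M_{k-1})=\E\,\psi(M_k)-\E\,\psi(M_{k-1}).
\end{equation}
Now condition on $X_k$ instead. We have $\E[M_k|X_k]=\E[G|X_k]$, while $\E[M_{k-1}|X_k]=1$ by independence. Jensen's inequality for $B$ gives
$$\E\,B(M_k,M_{k-1})\ge\E\,B\big(\E[G|X_k],1\big)=\E\,\psi\big(\E[G|X_k]\big).$$
Sum over $k$. By \eqref{eq:increment}, the left-hand sides add up to $\E\psi(M_N)\le\E\psi(G)$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eq:main} is trivial at $t=0$, so fix $t>0$. We may assume $f_0>0$. Indeed, the positive datum $(1-\delta)f_0+\delta f_\infty$ has entropy at most $e_\psi(f_0|f_\infty)$ and evolves into $(1-\delta)f(t)+\delta f_\infty$, so Fatou's lemma gives the general case as $\delta\to0$.

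Let $N:=\lfloor\norm{\A}^{-2}\rfloor\ge1$, so that $\II-N\A^T\A\ge0$. Take independent standard Gaussian vectors $X_0,\dots,X_N$ in $\R^d$ and set
$$Y:=\A^T(X_1+\dots+X_N)+\pa{\II-N\A^T\A}^{1/2}X_0 .$$
Then $Y$ is a standard Gaussian vector, and $\E[X_kY^T]=\A$ for $k=1,\dots,N$. By Lemma \ref{lem:pair}, the variable $G:=g_0(Y)$ satisfies $\E[G|X_k]=g_t(X_k)$ for each such $k$. Lemma \ref{lem:bessel} thus reads
$$N\,e_\psi(f(t)|f_\infty)\le e_\psi(f_0|f_\infty).$$
As $\norm{\A}^{-2}<N+1\le2N$, the first inequality in \eqref{eq:main} follows.

The second is a property of the matrix $\C$. A Jordan block of size $\ell$ with eigenvalue $\lambda$ contributes to $e^{-\C t}$ the terms $t^je^{-\lambda t}$ with $j\le\ell-1$, and $\ell-1$ is at most the defect of $\lambda$. Whether $\operatorname{Re}\lambda=\mu$ or $\operatorname{Re}\lambda>\mu$, each such term is bounded by a constant times $(1+t^n)e^{-\mu t}$. Hence $2\norm{e^{-\C t}}^2\le c\,(1+t^{2n})e^{-2\mu t}$ for $t\ge0$.
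\end{proof}

\section{The Optimal Constant}\label{sec:optimal}

The factor $2$ arose from rounding $\norm{\A}^2$ up to the reciprocal of an integer. Allowing arbitrary fractions removes it. For $\psi=\psi_2$, the resulting identity is that of \cite{ASS}.

\begin{theorem}\label{thm:optimal}
Assume (A)--(C). For every admissible $\psi$ and every $t\ge0$,
$$\sup_{f_0}\frac{e_\psi(f(t)|f_\infty)}{e_\psi(f_0|f_\infty)}=\norm{\K^{-1/2}e^{-\C t}\K^{1/2}}^2,$$
where $f_0$ ranges over the probability densities with $0<e_\psi(f_0|f_\infty)<\infty$.
\end{theorem}

\begin{proof}
As before, we may take $\K=\II$, $t>0$ and $f_0>0$. Choose integers $1\le m\le N$ with $m/N\ge\norm{\A}^2$. With $X_0,\dots,X_N$ independent standard Gaussian vectors, set
$$X:=\frac{X_1+\dots+X_m}{\sqrt m},\qquad Y:=\A^T\,\frac{X_1+\dots+X_N}{\sqrt m}+\pa{\II-\frac Nm\A^T\A}^{1/2}X_0 .$$
This pair satisfies the hypothesis of Lemma \ref{lem:pair}. Put $G:=g_0(Y)$, define $M_k$ and $B$ as in the proof of Lemma \ref{lem:bessel}, and let $\Delta_k:=\E B(M_k,M_{k-1})$.

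For $2\le k\le N$, the conditional expectation of $(M_k,M_{k-1})$ given $X_2,\dots,X_k$ is
$$\big(\E[G|X_2,\dots,X_k],\ \E[G|X_2,\dots,X_{k-1}]\big).$$
This has the law of $(M_{k-1},M_{k-2})$, because $G$ is symmetric in $X_1,\dots,X_N$. Jensen's inequality gives $\Delta_k\ge\Delta_{k-1}$. Since $g_t(X)=\E[M_m|X]$, we deduce from \eqref{eq:increment} that
$$e_\psi(f(t)|f_\infty)\le\E\,\psi(M_m)=\sum_{k=1}^m\Delta_k\le\frac mN\sum_{k=1}^N\Delta_k\le\frac mN\,e_\psi(f_0|f_\infty).$$
Letting $m/N$ decrease to $\norm{\A}^2$ proves the upper bound.

For the lower bound, fix one pair $(X,Y)$ as above. Take $f_0=(1+\epsilon u)f_\infty$, where $u$ is bounded, $\E u(Y)=0$ and $\E u(Y)^2>0$. By Lemma \ref{lem:pair} and Taylor's formula at $1$, the ratio of the entropies tends to
$$\frac{\E\big(\E[u(Y)|X]\big)^2}{\E\,u(Y)^2}$$
as $\epsilon\to0$. Such functions $u$ approximate any non-zero linear function $v\cdot y$ in $L^2(\R^d,f_\infty)$. Since $\E[v\cdot Y|X]=\A v\cdot X$, the supremum is at least $|\A v|^2/|v|^2$ for every $v\ne0$.
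\end{proof}

\begin{remark}
The worst-case decay of every admissible entropy is thus exactly of order $t^{2(\ell-1)}e^{-2\mu t}$ as $t\to\infty$. Here $\ell\le n+1$ is the size of the largest Jordan block of $\C$ whose eigenvalue has real part $\mu$.
\end{remark}

\end{document}
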